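\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\fs{{\mathfrak s}}
\def\fc{{\mathfrak c}}
\def\bK{{\mathbf K}}
\def\bE{{\mathbf E}}
\def\bu{{\mathbf u}}
\def\bj{{\mathbf j}}
\def\be{{\mathbf e}_1}
\def\bth{{\boldsymbol\theta}}
\def\sM{{\mathsf M}}
\def\sW{{\mathsf W}}
\def\sJ{{\mathsf J}}
\def\sK{{\mathsf K}}
\def\d{\mathrm d}

\title{Sharp growth rates for small-amplitude periodic waves\\ of the electronic Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal growth rate of localized perturbations of periodic traveling waves of small amplitude $\delta$ of the electronic Euler-Poisson system. In dimension at least two, for every pressure law and every speed, this rate is of exact order $\delta^3$, unless a modulational instability raises it to $\delta^2$. In dimension one, for every convex law and every speed, it is of exact order $\delta^m$ with $m\le7$, and the value $7$ is attained. We also identify all the analytic laws whose small waves of a given speed are stable in dimension one.
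\end{abstract}

\maketitle

\section{Introduction}

Noble, Rodrigues and Sun \cite{NRS} proved that small periodic electron plasma waves are unstable, at a rate at least cubic in the amplitude, provided that a certain index does not vanish. This leaves two questions: what is the true rate, and what happens at the zeros of the index? This paper answers both.

\subsection{The Euler-Poisson system}

In nondimensional form, an electron fluid in a uniform ion background obeys
\begin{equation}\label{ep}
\partial_t\rho+\Div(\rho\bu)=0,\qquad
\partial_t(\rho\bu)+\Div(\rho\bu\otimes\bu)+\nabla P(\rho)=\rho\nabla\phi,\qquad
\Delta\phi=\rho-1
\end{equation}
on $\mathbb R^d$. Throughout, $P$ is smooth near $1$ and $P'(1)>0$. For every speed $V>\sqrt{P'(1)}$, a family of plane periodic waves is built in \cite{NRS}. Their density is $1+\delta\cos(k(x-Vt))+\cO(\delta^2)$, where $x$ is the first coordinate and $k=k(\delta)$.

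Let $L^\delta$ be the linearization of \eqref{ep} about such a wave, in the co-moving frame. It acts on curl-free perturbations of $(\nabla\phi,\bu)$ in $H^1(\mathbb R^d)\times L^2(\mathbb R^d)$. We study
\[
\fs_d(\delta):=\sup\{\Re\lambda\,;\,\lambda\in\sigma(L^\delta)\}
\]
as $\delta\to0^+$, with $P$ and $V$ fixed. The main result of \cite{NRS} is the bound $\fs_1(\delta)\ge\omega_1(V)\delta^3$, with $\omega_1(V)>0$, under a condition $\Gamma(V)\neq0$. For power laws, $\Gamma$ is shown there to have finitely many zeros. The authors expect all small waves to be unstable.

Our statements involve the Lagrangian sound speed. Set
\[
g(n):=\frac{\rho^2P'(\rho)}{P'(1)}\bigg|_{\rho=1/(1+n)}=1+g_1n+g_2n^2+\cdots,\qquad
b:=\frac{P'(1)}{V^2-P'(1)},\qquad
k_2:=\frac b{24}(2bg_1^2+3g_2).
\]
Note that $g_1=-2-P''(1)/P'(1)$.

\begin{thm}\label{main}
For every $P$, every $V>\sqrt{P'(1)}$ and every $d\ge1$, there is $\fc_d\ge0$ such that
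\begin{equation}\label{rate}
\fs_d(\delta)=\max\Big\{-\frac{k_2}{\sqrt{1+b}}\,\delta^2\,,\ \fc_d\,\delta^3\Big\}+\cO(\delta^4).
\end{equation}
Moreover the following holds.
\begin{enumerate}
\item When $d\ge2$, $\fc_d$ is given by \eqref{cd}, does not depend on $d$, and is always positive.
\item When $d=1$,
\[
\fc_1=\frac{|5-4b|}{32\sqrt{9+4b}}\,\Big|g_3-\frac54g_1g_2+\frac{25}{64}g_1^3+\frac{5b}{24}g_1(g_2-g_1^2)\Big|.
\]
\item For small $\delta$, $\fs_d(\delta)=\lim_{t\to+\infty}t^{-1}\log\|e^{tL^\delta}\|$.
\end{enumerate}
\end{thm}

Thus, for the three-dimensional system, the cubic lower bound holds without any hypothesis, and its order is optimal exactly when $k_2\ge0$.

The constant $\fc_1$ is a positive multiple of $|\Gamma(V)|$. Hence $\Gamma$ vanishes at $V^2=\frac95P'(1)$ for \emph{every} pressure law, and the case left out in \cite{NRS} always occurs. The next theorem treats this case with one-dimensional perturbations only. For $\kappa\ge0$ let
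\[
g_\kappa^*(n):=(1-\kappa n^2)^{-2}.
\]
The value $\kappa=0$ corresponds to the Chaplygin gas.

\begin{thm}\label{oneD}
Let $V>\sqrt{P'(1)}$.
\begin{enumerate}
\item If the Taylor series of $g$ at $0$ is not that of some $g_\kappa^*$, then $\fs_1(\delta)\sim C\delta^m$ for some $C>0$ and some integer $m\ge2$. If $g=g_\kappa^*$ near $0$, then $\fs_1(\delta)=0$ for small $\delta$.
\item If $P''(1)+2P'(1)\neq0$, in particular if $P$ is convex, then $m\le7$. If in addition $V^2/P'(1)\notin\{\frac95,\frac43,\frac{25}{21},\frac98\}$, then $m\le6$. There is a strictly convex law, analytic near $1$, for which $m=7$ at $V^2=\frac43P'(1)$.
\item If $P(\rho)=T\rho^\gamma$ with $T>0$ and $\gamma\ge1$, then $m=3$, except at $V^2=\frac95P'(1)$, where $m=4$.
\end{enumerate}
\end{thm}

For analytic laws and fixed speed, the expectation of \cite{NRS} is therefore correct in dimension one, except precisely for the laws $g_\kappa^*$.

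\subsection{Earlier work on Hamiltonian periodic waves}

The reduction to a $2\times2$ matrix near a collision of eigenvalues, and the use of the highest harmonics of the profile, are taken from \cite{NRS}. For Stokes waves, Berti, Corsi, Maspero and Ventura \cite{BCMV} analyze collisions of every order. Jiao, Rodrigues, Sun and Yang \cite{JRSY} avoid exceptional parameters, also for Stokes waves, by showing that an index does not vanish identically along a curve of oblique collisions. We borrow this idea. Their last step uses interval arithmetic, whereas our index is a rational function and we exhibit one of its poles.

For Klein-Gordon equations, a substitution of Scott \cite{Scott} leads to Hill's equation. Jones, Marangell, Miller and Plaza \cite{JMMP} and Marangell and Miller \cite{MM} showed that its open gaps destabilize superluminal waves. We use a quasilinear version of this link. Leading-order gap widths go back to Levy and Keller \cite{LK}. The description of closed gaps by stationary Korteweg-de Vries equations is due to Novikov \cite{Novikov} and Lax \cite{Lax}.

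\subsection{General mechanism}

An instability arises where two plane waves of opposite Krein signatures have the same frequency and longitudinal wavenumbers differing by $Nk$, with $N\ge2$. Its size is $\cO(\delta^N)$. An upper bound on $\fs_d$ requires this to hold uniformly at high frequency, where the perturbation is of the same order as the operator. We prove this in Section~\ref{s:spec}, after describing the profiles in Section~\ref{s:prof}.

Section~\ref{s:mod} deals with $N=2$ and Section~\ref{s:three} with $N=3$. In Section~\ref{s:one} we show that a very small one-dimensional rate forces a Hill potential to be two-gap up to high order in $\delta$. This is an overdetermined condition on the Taylor coefficients of $P$. Two computations are postponed to the appendices.

\section{Small-amplitude periodic waves}\label{s:prof}

We rescale lengths, velocities and pressure so that $V^2-P'(1)=1$. This does not affect time, $\delta$, $b$ or $g$. From now on
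\[
P'(1)=b,\qquad V^2=1+b .
\]
Let $\rho=1/v=1/(1+n)$ now denote the density of the wave. Its velocity in the co-moving frame is $U=-Vv$. We set $F:=P'(\rho)/\rho=bv^3g(n)$ and $a:=V^2-bg(n)$. The profile equations are $UU_x+F\rho_x=\underline E$ and $\underline E_x=\rho-1$. In the variable $s$ defined by $\d x=av\,\d s$, they become $n_s=\underline E$ and
\begin{equation}\label{prof}
n_{ss}+a\,n=0,\qquad n_s^2+2\int_0^n a(n')\,n'\,\d n'=\delta^2 .
\end{equation}
The last identity is the definition of $\delta$ in \cite{NRS}.

The construction of \cite[Section~2]{NRS} provides even profiles that are smooth in $\delta$ near $0$, with $k=1+\cO(\delta^2)$. Changing the sign of $\delta$ shifts them by half a period. Once the period is scaled to $2\pi$, the coefficient of $\delta^j$ is a trigonometric polynomial of degree at most $j$. By induction in \eqref{prof}, the same is true in the variable $s$.

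For a family $f$ with this property, let $2^{-j}f_j$ be the coefficient of $\delta^je^{ijx}$. We call the $f_j$ the \emph{top coefficients} of $f$. Their generating series is compatible with products and with composition by smooth functions. The equation $(UU_x+F\rho_x)_x=\rho-1$ gives
\begin{equation}\label{top}
\begin{gathered}
\rho_1=1,\qquad \rho_2=2-\tfrac23bg_1,\qquad U_1=V,\qquad U_2=V(\rho_2-1),\\
F_1=-b(3+g_1),\qquad F_2=b\big(2V^2g_1+\tfrac23bg_1^2+g_2\big).
\end{gathered}
\end{equation}

\section{Spectral preliminaries}\label{s:spec}

\subsection{Functional framework and Bloch fibers}

Let $\mathbb P$ be the orthogonal projector on gradients. The linearized system is
\begin{equation}\label{lin}
\partial_t\bE=-\mathbb P(\rho\,\bu+Ur\,\be),\qquad
\partial_t\bu=\bE-\nabla(U\,\be\cdot\bu+Fr),\qquad r=\Div\bE .
\end{equation}
For $d=1$ it is the system studied in \cite{NRS}. Until Section~\ref{s:one} we dilate space so that the period is $2\pi$. This replaces $(U,F)$ with $(kU,k^2F)$ and leaves \eqref{top} unchanged. The usual estimate on $\int|\bE|^2+F|r|^2+\rho|\bu|^2$ shows that $L^\delta$ and its Bloch fibers generate groups bounded by $Ce^{C|\delta t|}$.

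A fiber couples the frequencies $\bK_m=\xi\bth+m\be$, $m\in\mathbb Z$. Here $\xi\in\mathbb R$, $\bth$ is a unit vector, and it suffices to take $|\xi\theta_1|\le\frac12$. Let $K_m=\be\cdot\bK_m$, and let $\ell$ be the length of the transverse part of $\bK_m$. We denote by $\mathsf E_m,\mathsf u_m$ the components of the Fourier coefficients of $\bE,\bu$ along $\bK_m/|\bK_m|$ when $m\ne0$, and along $\bth$ when $m=0$. With this choice the fibers are smooth in $(\xi,\bth,\delta)$, including at $\xi=0$.

Set
\[
\Omega(\bK):=\sqrt{1+b|\bK|^2},\qquad \Omega_m:=\Omega(\bK_m),\qquad
a_m^\pm:=\tfrac1{\sqrt2}\big(\Omega_m^{1/2}\mathsf E_m\pm i\,\Omega_m^{-1/2}\mathsf u_m\big).
\]
The norm of $H^1\times L^2$ is equivalent to the \emph{energy norm} $\|\Omega^{1/2}a^\pm\|_{\ell^2}$. In these variables the fiber is $i\sM$, where $\sM=\sM^0+\sW$ and $\sM^0$ is diagonal with entries
\[
\omega_m^\pm=VK_m\pm\Omega_m .
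\]
Let $\sJ$ act as $\pm1$ on $a^\pm$. Then $\sJ$ and $\sJ\sM$ are the Hermitian matrices of the means of
\[
2\Re(i\,\overline\bE\cdot\bu)\qquad\text{and}\qquad |\bE|^2+F|r|^2+\rho|\bu|^2+2U\Re(\bar r\,\be\cdot\bu).
\]
So the $(m,m')$ block of $\widetilde\sW:=\Omega^{-1/2}\sW\Omega^{-1/2}$ is bounded, up to a constant, by the Fourier coefficients of index $m-m'$ of $(\rho-1,U+V,F-b)$. Since $V>\sqrt b$, the perturbation $\sW$ is $\sM^0$-bounded with relative bound $\cO(\delta)$, and $\sM$ has compact resolvent. Its spectrum is symmetric about the real axis.

\subsection{High frequencies}

\begin{lem}\label{l:high}
Let $M\ge1$ be an integer. There are $\Lambda_0$ and $C$ such that the following holds for small $\delta$. If $\Lambda:=|\Re\omega|+\ell\ge\Lambda_0$ and $C|\delta|^M/\Lambda<|\Im\omega|\le1$, then $\|(\sM-\omega)^{-1}\|\le C/|\Im\omega|$ in the energy norm.
\end{lem}

\begin{proof}
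For $0<|\delta|\le\eta\le1$, consider the matrix norm
\[
\|A\|_*:=\sum_j(1+|j|)^2(\eta/|\delta|)^{\min(|j|,M)}\sup_m|A_{m+j,m}|.
\]
It is submultiplicative, and it controls the $\ell^2$ operator norms of $A$ and $\Omega A\Omega^{-1}$. A Taylor expansion of the profile to order $M$ gives $\|\widetilde\sW\|_*\le C_M\eta$.

Fix a small $\varepsilon>0$. Let $I_\pm$ be the set of indices $(m,\pm)$ such that $|\omega_m^\pm-\Re\omega|\le\varepsilon\Lambda$. Put $I=I_+\cup I_-$, and call $O$ its complement. On $I$ we have $\Lambda\le C_0\Omega_m$, with $C_0$ independent of $\varepsilon\le\frac12$. Because $V>\sqrt b$, we also have $\Omega_m\le C(|\omega_m^\pm-\Re\omega|+\Lambda)$ for all indices. Hence $\Omega_m\asymp\Lambda$ on $I$, and $|\omega_m^\pm-\Re\omega|\ge c(\Omega_m+\Lambda)$ on $O$. Furthermore, if $(m,+)\in I_+$ and $(m',-)\in I_-$, then
\begin{equation}\label{sep}
V(m'-m)\ge\Omega_m+\Omega_{m'}-2\varepsilon\Lambda\ge c\Lambda .
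\end{equation}

Fix $\eta$ small. For $z$ in a disc of center $\Re\omega$ and radius $c\Lambda/2$, a Neumann series gives $(\sM_{OO}-z)^{-1}=\Omega^{-1/2}G(z)\Omega^{-1/2}$ with $\|G(z)\|_*\le C$. The Schur complement on $I$ is
\[
\mathsf S(z)=\sM^0_{II}-z+\Omega^{1/2}\big(\widetilde\sW-\widetilde\sW G(z)\widetilde\sW\big)_{II}\Omega^{1/2}.
\]
By Cauchy's estimate, $\mathsf S'(z)=-1+\cO(\delta^2)$ when $|z-\Re\omega|\le1$. Since $\sJ\,\mathsf S(\Re\omega)$ is Hermitian, so are the diagonal blocks of $\mathsf S(\Re\omega)$ on $I_+$ and $I_-$. When $\Lambda_0$ is large, \eqref{sep} and the definition of $\|\cdot\|_*$ show that its two other blocks are $\cO(\Lambda\cdot\Lambda^{-2}\delta^M)$. Therefore
\[
|\Im\langle y,\mathsf S(\omega)y\rangle|\ge\big(\tfrac12|\Im\omega|-C|\delta|^M/\Lambda\big)\|y\|^2 .
\]
The other factors in Schur's inversion formula are uniformly bounded in the energy norm.
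\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Fix a small $\delta$, and let $\fs$ be the supremum of $|\Im\omega|$ over the eigenvalues of all the operators $\sM$. By continuity in $(\xi,\bth)$, eigenvalues of fibers belong to $\sigma(L^\delta)$, so $\fs\le\fs_d$.

For $\varepsilon>0$, the resolvents of the fibers are uniformly bounded on $\Re\lambda\ge\fs+\varepsilon$. Indeed, use the energy estimate when $\Re\lambda\ge1$, Lemma~\ref{l:high} when $\Lambda$ is large, and compactness otherwise. By the Gearhart-Pr\"uss theorem \cite{Pruss}, on a Hilbert space such a bound implies $\|e^{tL^\delta}\|\le Ce^{(\fs+\varepsilon)t}$. So $\fs$, $\fs_d$ and the growth bound coincide.
\end{proof}

\subsection{Finite-dimensional reduction}

The sequences $\omega_m^\pm$ are strictly increasing in $m$. Hence a multiple eigenvalue of $\sM^0$ is double. After shifting indices it reads $\omega:=\omega_0^+=\omega_N^-$, that is,
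\begin{equation}\label{cross}
\Omega(\bK_0)+\Omega(\bK_0+N\be)=NV .
\end{equation}
We call this a \emph{crossing of order $N$}. The left-hand side is strictly convex in $\bK_0$, with minimum $\sqrt{4+bN^2}$. So $N\ge2$, and $N=2$ forces $\bK_0=-\be$ and $\omega=0$. For $N\ge3$, \eqref{cross} defines a compact regular level set $\Sigma_N$.

Near a crossing we argue as in \cite[Section~5]{NRS}. Apply the perturbed spectral projector \cite{Kato} to the two eigenvectors of $\sM^0$, and orthonormalize for $\sJ$. This gives a smooth basis $(y_+,y_-)$ in which $\sM$ has the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}\alpha_+&-\bar h\\ h&\alpha_-\end{pmatrix},\qquad\alpha_\pm\in\mathbb R .
\end{equation}
The imaginary parts of its eigenvalues are $\pm\sqrt{\max(-\mathcal D,0)}$, where $\mathcal D:=\frac14(\alpha_+-\alpha_-)^2-|h|^2$.

The coefficient of $\delta^j$ in $\sM$, hence also in the projector, shifts Fourier modes by at most $j$. The mode $m$ of $y_+$ is thus $\cO(\delta^{|m|})$, and
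\[
h=h_N\delta^N+\cO(\delta^{N+1}).
\]
The coefficient $h_N$ involves only the modes $0,\dots,N$. Also, $\alpha_\pm$ are within $\cO(\delta^2)$ of their unperturbed values, since the first-order terms of the profile have zero mean.

Simple eigenvalues stay real. So, in the compact region $\Lambda\le\Lambda_0$, nonreal eigenvalues converge to crossings as $\delta\to0$. Let $\fs^N(\delta)$ be the largest $|\Im\omega|$ near crossings of order $N$. Then $\fs^N=\cO(\delta^N)$, and Lemma~\ref{l:high} gives, for every $M\ge3$,
\begin{equation}\label{sum}
\fs_d(\delta)=\max_{2\le N<M}\fs^N(\delta)+\cO(\delta^M).
\end{equation}

\subsection{Computation of $h_N$}

At a crossing, set $A_m:=|\bK_m|^2$ and $\zeta_m:=VK_m-\omega$. Then $\zeta_m^2-1-bA_m=m(m-N)$, because both sides are monic quadratic polynomials in $m$ with the same roots.

Assume $A_0A_N\neq0$. For $m=0,N$, the unperturbed eigenvectors are $(r,\bu)=(A_m,\zeta_m\bK_m)$ divided by $\sqrt{2A_m|\zeta_m|}$. Let $(r_m,\bu_m)$ be the top coefficients of $\sqrt{2A_0|\zeta_0|}\,y_+$, and set
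\begin{equation}\label{sources}
\begin{gathered}
\bj_m:=\sum_{j=1}^m(\rho_j\bu_{m-j}+U_jr_{m-j}\be),\qquad
B_m:=\sum_{j=1}^m(U_j\,\be\cdot\bu_{m-j}+F_jr_{m-j}),\\
R_m:=A_mB_m+\zeta_m\,\bK_m\cdot\bj_m .
\end{gathered}
\end{equation}
When $0<m<N$ and $A_m\ne0$, write $\bu_m=\chi_m\bK_m$. The identity $\sM y_+=\alpha_+y_++hy_-$ gives
\[
\zeta_mr_m-A_m\chi_m=\bK_m\cdot\bj_m,\qquad\zeta_m\chi_m-(b+A_m^{-1})r_m=B_m .
\]
Therefore
\begin{equation}\label{rec}
r_0=A_0,\quad\chi_0=\zeta_0,\qquad r_m=\frac{R_m}{m(m-N)},\quad
\chi_m=\frac{\zeta_mr_m-\bK_m\cdot\bj_m}{A_m}.
\end{equation}
For $m=N$, the term $hy_-$ adds $h'A_N$ and $h'\zeta_N$ to the two right-hand sides, where $h'=2^Nh_N\sqrt{A_0|\zeta_0|/(A_N\zeta_N)}$. Solvability requires $R_N+2h'A_N\zeta_N=0$, that is,
\begin{equation}\label{hN}
h_N=-\frac{R_N}{2^{N+1}\sqrt{A_0A_N|\zeta_0\zeta_N|}} .
\end{equation}

\section{Slow modulations}\label{s:mod}

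For $d=1$, the role of the sign of $k_2$ was found in \cite[Section~4]{NRS}. We need all directions, the exact rate, and the borderline case $k_2=0$.

\begin{prop}\label{p:mod}
There is a smooth function $\beta(\bth,\delta)=\big(k_2/V+\frac V2(1-\theta_1^2)\big)\delta^2+\cO(\delta^4)$ such that
\[
\fs^2(\delta)=(1+\cO(\delta^2))\,\max_{\bth}\,\max(-\beta(\bth,\delta),0).
\]
In particular $\fs^2=\max(-k_2/V,0)\,\delta^2+\cO(\delta^4)$. If $k_2>0$, then $\fs^2=0$ for small $\delta$.
\end{prop}

\begin{proof}
The crossing is at $\xi=0$, with $\bK_m=(m-1)\be$ and $\zeta_m=(m-1)V$. We have $r_0=1$, $\bu_0=V\be$ and $\bj_1=2V\be$. On the mode $m=1$, $\mathbb P$ is the projector on $\bth$. Thus \eqref{lin} gives $r_1=0$ and $\bu_1=-2V\theta_1\bth$. By \eqref{top} and \eqref{sources},
\[
R_2=-4V^2\theta_1^2+V^2(3\rho_2-2)+F_2=8k_2+4V^2(1-\theta_1^2).
\]
So $h_2=-\beta_0$ at $\xi=0$, where $\beta_0:=k_2/V+\frac V2(1-\theta_1^2)$.

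At $\xi=0$, the $x$-derivative of the wave has zero mean and lies in the kernel of $\sM$, for every $\bth$. It is real, hence $\sJ$-neutral. Its coordinates $(c_+,c_-)$ in the basis $(y_+,y_-)$ therefore satisfy $|c_+|=|c_-|$, and $c_-/c_+=-1+\cO(\delta)$. By \eqref{matrix},
\[
\alpha_+=-\alpha_-=\beta_0\delta^2+\cO(\delta^3)\quad\text{and}\quad\mathcal D=0\qquad\text{at }\xi=0 .
\]
At $\delta=0$ we have $\frac12(\alpha_+-\alpha_-)=\alpha_0\xi^2+\cO(\xi^4)$, where $\alpha_0:=\frac12\nabla^2\Omega(\be)(\bth,\bth)>0$. Hence the Taylor expansion of $\mathcal D$ in $(\xi,\delta)$ starts with $(\alpha_0\xi^2+\beta_0\delta^2)^2-\beta_0^2\delta^4$.

Now $4\mathcal D$ is the squared difference of the two eigenvalues. It is even in $\xi$ by complex conjugation, and even in $\delta$ by the half-period shift. Since it vanishes at $\xi=0$,
\[
\mathcal D=\xi^2\Big(\big(\alpha_0^2+\cO(\xi^2+\delta^2)\big)\xi^2+2\alpha_0\,\beta(\bth,\delta)\Big)
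\]
with $\beta$ as claimed. This can be negative only for $\xi=\cO(\delta)$. Minimizing in $\xi$ ends the proof.
\end{proof}

\section{The cubic instability}\label{s:three}

\begin{prop}\label{p:three}
One has $\fs^3(\delta)=\fc_d\,\delta^3+\cO(\delta^4)$, where $\fc_d:=\max_{\Sigma_3}|h_3|$.
\end{prop}

\begin{proof}
We first check that $|h_3|$ is a Lipschitz function of $\bK_0$ near $\Sigma_3$. This is clear if $d=1$, and also wherever $\bK_0,\dots,\bK_3$ are all nonzero. On $\Sigma_3$ we have $bA_m=1+\zeta_m^2>0$ for $m=1,2$, and by \eqref{cross} $A_0A_3=0$ requires $V=\frac32$.

At such a point $\xi=0$, and the blocks of $\sW$ that link the zero frequency to the others are proportional to $\theta_1$. Each term of $h_3$ contains exactly one of them, so $|h_3|=|\theta_1|\,\fc_1$. This is zero by Theorem~\ref{main}(2), whose proof in Section~\ref{s:gaps} uses only the case $d=1$. A smooth function of $(\xi,\bth)$ that vanishes at $\xi=0$ is, on $\xi\ge0$, a Lipschitz function of $\xi\bth$. The claim follows.

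If $\mathcal D<0$, then $\omega_0^+-\omega_3^-=\cO(\delta^2)$. So $\bK_0$ is within $\cO(\delta^2)$ of $\Sigma_3$, and $\sqrt{-\mathcal D}\le|h|\le\fc_d\delta^3+\cO(\delta^4)$. Conversely, take a line transversal to $\Sigma_3$ at a maximizer of $|h_3|$. On this line $\alpha_+-\alpha_-$ vanishes within $\cO(\delta^2)$ of the maximizer, and there $\sqrt{-\mathcal D}=|h|$.
\end{proof}

Formula \eqref{rate} follows from \eqref{sum} and Propositions~\ref{p:mod} and~\ref{p:three}.

Let now $d\ge2$. Up to transverse isometries, we parametrize $\Sigma_3$ by $\zeta:=\zeta_1$. The identity $\zeta_m^2-1-bA_m=m(m-3)$ is equivalent to
\begin{equation}\label{param}
K:=K_1=\frac{1+2V\zeta}{2b},\qquad\ell^2=\frac{1+\zeta^2}b-K^2 .
\end{equation}
Conversely, this identity implies \eqref{cross}, because $\zeta_3-\zeta_0=3V>|\Omega_3-\Omega_0|$. We have
\[
\zeta_m=\zeta+(m-1)V,\qquad K_m=K+m-1,\qquad\bK_m\cdot\bK_{m'}=K_mK_{m'}+\ell^2 .
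\]
So \eqref{sources} and \eqref{rec} define $R_3$ as a rational function of $\zeta$. The set $Z:=\{\zeta\in\mathbb R\,;\,\ell^2>0\}$ is a bounded open interval that contains $-1/(2V)$, and
\begin{equation}\label{cd}
\fc_d=\sup_{\zeta\in Z}\frac{|R_3(\zeta)|}{16\sqrt{A_0A_3|\zeta_0\zeta_3|}} .
\end{equation}
A rational function with a pole cannot vanish on $Z$. Hence Theorem~\ref{main}(1) is a consequence of the following lemma, proved in Appendix~\ref{a:pole}.

\begin{lem}\label{l:pole}
If $bg_1\ne2$, then $R_3$ has a pole at infinity. If $bg_1=2$, it has a pole at $\zeta=i$.
\end{lem}

\section{One-dimensional perturbations}\label{s:one}

\subsection{Reduction to Hill's equation}

Let $d=1$, undo the dilation, and replace $\partial_t$ with $\lambda$ in \eqref{lin}. With $w:=-vE$, the first equation gives
\[
u=\lambda w+Vv^2E_x,\qquad Uu+FE_x=vw_s-v_sw-\lambda Vvw .
\]
By \eqref{prof}, the second equation becomes $w_{ss}-2\lambda Vw_s+(1+\lambda^2)aw=0$. Scott's substitution $w=e^{\lambda Vs}z$ yields
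\begin{equation}\label{hill}
z_{ss}+\big(V^2+(\nu-b)\,g(n)\big)z=0,\qquad\nu:=-b\lambda^2 .
\end{equation}
Let $S$ be the period in $s$, and $e^{\pm i\vartheta}$ the Floquet multipliers of \eqref{hill}. Then
\begin{equation}\label{crit}
\lambda\in\sigma(L^\delta)\iff|\Im\vartheta|=VS\,|\Re\lambda| .
\end{equation}

We refer to \cite{MW} for the basic theory of Hill's equation. Place the origin at a maximum of $n$. The periodic or antiperiodic problem for \eqref{hill} has one even and one odd eigenfunction with eigenvalues $\nu_N^e,\nu_N^o$ near $\nu_N:=N^2/4-1$. These eigenvalues are smooth in $\delta$. Set $\gamma_N:=\nu_N^e-\nu_N^o$.

\begin{lem}\label{l:bubble}
For $N\ge3$, one has $\fs^N(\delta)=(1+o(1))\,|\gamma_N(\delta)|/(2\sqrt{N^2+4b})$.
\end{lem}

\begin{proof}
Write $\lambda=i\omega$. The crossings of order $N$ are at $\pm\omega_N$, where $\omega_N:=\sqrt{\nu_N/b}$. By symmetry we work near $\omega_N$. At $\delta=0$, $\vartheta=2\pi\sqrt{1+b\omega^2}$, with derivative $2\pi\sigma$ at $\omega_N$, where $\sigma:=2b\omega_N/N<V$.

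Let $\omega_*\pm\varepsilon$, $\varepsilon\ge0$, be the points that correspond to $\nu_N^e$ and $\nu_N^o$. The function $(\vartheta-N\pi)^2$ is holomorphic near $\omega_N$, and these are its zeros. So
\[
\vartheta-N\pi=\Theta(\omega)\sqrt{(\omega-\omega_*)^2-\varepsilon^2},
\]
with $\Theta$ holomorphic, real on the real axis, and close to $2\pi\sigma$.

If $\varepsilon=0$, then \eqref{crit} has no nonreal solution $\omega$ nearby. Otherwise write $\omega=\omega_*+\varepsilon\cosh(\varrho+i\varphi)$ with $\varrho>0$. Then
\[
\frac{|\Im\vartheta|}{|\Im\omega|}=\Re\Theta\,\coth\varrho+\cO(|\omega-\omega_*|+\varepsilon).
\]
Thus nonreal solutions of \eqref{crit} have bounded $\varrho$ and satisfy $\coth\varrho=V/\sigma+o(1)$. One of them has $\varphi=\pi/2$, by the intermediate value theorem. The largest imaginary part is therefore $(1+o(1))\,\varepsilon\sigma/\sqrt{V^2-\sigma^2}$. Finally $\varepsilon\sim|\gamma_N|/(4b\omega_N)$ and $V^2-\sigma^2=(N^2+4b)/N^2$.
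\end{proof}

Call a function \emph{flat} if it is $\cO(\delta^M)$ for all $M$. By Proposition~\ref{p:mod} and Lemma~\ref{l:bubble}, each $\fs^N$ is either flat or equivalent to a positive multiple of an integer power of $\delta$. By \eqref{sum}, as soon as one of them is not flat, $\fs_1\sim C\delta^m$, where $m$ is the least exponent that occurs. If $k_2<0$, then $m=2$. In the proof of Theorem~\ref{oneD} we may thus assume $k_2\ge0$.

\subsection{The first gaps}\label{s:gaps}

Let $n_j$ and $G_j$ be the top coefficients of $n$ and $g(n)$ in the variable $s$. By \eqref{prof}, $n_1=1$ and $(1-j^2)n_j=b\sum_{i=1}^{j-1}G_in_{j-i}$. This gives
\begin{gather*}
G_1=g_1,\qquad G_2=g_2-\tfrac b3g_1^2,\qquad G_3=g_3-\tfrac{19b}{24}g_1g_2+\tfrac{b^2}{12}g_1^3,\\
G_4=g_4-\tfrac{16b}{15}g_1g_3-\tfrac b4g_2^2+\tfrac{13b^2}{36}g_1^2g_2-\tfrac{b^3}{54}g_1^4 .
\end{gather*}
Normalize the two eigenfunctions $z^e,z^o$ so that their coefficients on $\cos(N\pi s/S)$ and $\sin(N\pi s/S)$ equal $1$. Then $z=z^e-iz^o$ solves \eqref{hill} with $\nu=\frac12(\nu_N^e+\nu_N^o)$ and right-hand side $-\frac12\gamma_N\,g\,\bar z$. Put $\mu_N:=N^2/4-V^2$. Identifying inductively the top coefficients $z_j$ of $e^{iN\pi s/S}z$, we find
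\[
z_0=1,\qquad j(N-j)z_j=-\mu_N\sum_{i=1}^jG_iz_{j-i}\quad(0<j<N),
\]
and
\begin{equation}\label{gap}
\gamma_N=-2\mu_NT_N\,(\delta/2)^N+\cO(\delta^{N+1}),\qquad T_N:=\sum_{i=1}^NG_iz_{N-i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
We have $\mu_3=\frac54-b$ and
\[
T_3=G_3-\mu_3G_1G_2+\tfrac14\mu_3^2G_1^3=g_3-\tfrac54g_1g_2+\tfrac{25}{64}g_1^3+\tfrac{5b}{24}g_1(g_2-g_1^2).
\]
Compare Lemma~\ref{l:bubble} with Proposition~\ref{p:three} for $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oneD}(3)]
Here $g=(1+n)^{-p}$ with $p=\gamma+1\ge2$. So $k_2>0$ and
\[
T_3=\tfrac p{192}\big(13p^2+24p-64+20bp(p-1)\big)>0 .
\]
Hence $m=3$ unless $b=\frac54$. In that case $\mu_3=0$, $\mu_4=\frac74$ and
\begin{align*}
T_4&=G_4-\mu_4\big(\tfrac23G_1G_3+\tfrac14G_2^2\big)+\tfrac5{18}\mu_4^2G_1^2G_2-\tfrac1{36}\mu_4^3G_1^4\\
&=g_4-\tfrac52g_1g_3-\tfrac34g_2^2+\tfrac{845}{288}g_1^2g_2-\tfrac{221}{288}g_1^4
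=\tfrac p{576}(79p^3+53p^2-324p+144)>0 .
\end{align*}
So $m=4$.
\end{proof}

For power laws, $\mu_3T_3/8$ tends to $(65\gamma^3+315\gamma^2+115\gamma-135)/6144$ as $b\to0$. This agrees with the large-speed limit of $|\Gamma|$ computed in \cite{NRS}.

\subsection{A two-gap identity}\label{s:two}

Set $Q:=\sqrt{g(n)}$, $\d\tau:=Q\,\d s$ and $\psi:=\sqrt Q\,z$. Primes now denote $\tau$-derivatives. Equation \eqref{hill} becomes $\psi''=(q-\nu)\psi$, with $q$ independent of $\nu$. For a constant $\epsilon\ne0$, let $X:=\epsilon n\sqrt Q$ and $\mu:=\epsilon^2\delta^2$. We regard $n$ and $Q$ as functions of $X$. Since $z=n$ solves \eqref{hill} with $\nu=0$, \eqref{prof} gives
\begin{equation}\label{W}
X''=qX,\qquad X'^2=W(X,\mu):=\frac{Q}{(Q-\frac12XQ_X)^2}\Big(\mu-2\epsilon^2\int_0^na(n')\,n'\,\d n'\Big).
\end{equation}
Thus $q=W_X/(2X)$ is a smooth function of $(X,\mu)$ that is \emph{affine} in $\mu$. We write its Taylor series as $\sum_j(q_j+\mu\tilde q_j)X^j$. Here $q_0=-1$.

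Consider the skew-symmetric operator $\cL f:=f'''-4qf'-2q'f$, and $\cK f:=\cL f+4bf'$. A product $f$ of two solutions of $\psi''=(q-\nu)\psi$ satisfies $\cL f+4\nu f'=0$. For $\nu=b$, equation \eqref{hill} has the solutions $e^{\pm iVs}$. Hence
\[
\cL(X^2)=0,\qquad\cK Q=0 .
\]
For a function $f$ of $X$, one has $f'''=X'\big(Wf_{XXX}+3qXf_{XX}+(qX)_Xf_X\big)$. In terms of the Taylor coefficients $f_j$ of $f$, this gives $\cK f=X'\sum_{N\ge1}(N+2)\,\sK_N[f]\,X^{N-1}$, where
\begin{equation}\label{KN}
\sK_N[f]:=\sum_{i+j=N}\frac{(i-2)(2i+j)}{j+2}f_i\,(q_j+\mu\tilde q_j)+\frac{4bN}{N+2}f_N+\mu N(N+1)f_{N+2}.
\end{equation}

In the rest of this subsection $g_1\ne0$. We choose $\epsilon=g_1/2$, so that $Q=1+X+Q_2X^2+\cdots$. From $\sK_1[Q]=0$ we get $q_1=\frac32+2b>0$. Define
\[
H:=q-(q_1+\mu\tilde q_1)\,Q-B(\mu)X^2-C(\mu).
\]
Its coefficient $H_1$ vanishes, so
\[
\sK_1[H]=-\tfrac23(q_1+\mu\tilde q_1)H_0+2\mu H_3,\qquad
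\sK_2[H]=-(q_2+\mu\tilde q_2)H_0+2bH_2+6\mu H_4 .
\]
We choose the smooth functions $B$ and $C$ so that both expressions vanish. In particular $C(0)=-1-q_1$.

\begin{lem}\label{l:twogap}
For any integer $M$, one has $\gamma_N=\cO(\delta^M)$ for each $N\ge3$ if and only if $\cK H=\cO(\delta^M)$.
\end{lem}

\begin{proof}
Let $\psi^e,\psi^o$ be the eigenfunctions of index $N$. Put $\Psi:=\psi^e\psi^o$ and $\bar\nu:=\frac12(\nu_N^e+\nu_N^o)$. Direct differentiation gives
\[
\cL\Psi+4\bar\nu\Psi'=-\gamma_N\,\mathrm{Wr},\qquad\mathrm{Wr}:=\psi^e(\psi^o)'-(\psi^e)'\psi^o=\tfrac N2+\cO(\delta).
\]
Integrate this identity over a period against $1$, $q$ and $X^2$. Since $\cK H=\cL q+(4b+2C)q'-4bB(X^2)'$, the three resulting relations combine into
\[
\int\Psi\,\cK H\,\d\tau=\gamma_N\int\mathrm{Wr}\,\Big(q+2\bar\nu-2b-C-\fr{bB}{\bar\nu}X^2\Big)\d\tau
=\gamma_N\Big(\frac{\pi N(N^2-1)}2+\cO(\delta)\Big).
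\]
This proves one implication.

Conversely, suppose that $\cK H$ is of exact order $\delta^j$ with $j<M$. We have $X=\epsilon\delta\cos\tau+\cO(\delta^2)$ and $\sK_1[H]=\sK_2[H]=0$. So $\delta^{-j}\cK H$ tends to the derivative of a polynomial in $\cos\tau$ of some degree $N\ge3$. For this $N$ we have $\Psi\to\frac12\sin N\tau$, and $\gamma_N$ is of exact order $\delta^j$.
\end{proof}

Theorem~\ref{oneD}(2), together with part (1) for $g_1\neq0$, now follows from the next lemma. Its proof is in Appendix~\ref{a:seven}.

\begin{lem}\label{l:seven}
Assume $g_1\ne0$ and $k_2\ge0$. Then $\cK H$ is not $\cO(\delta^8)$. If $2V\notin\{3,4,5,6\}$, it is not $\cO(\delta^7)$. For $V=2$, there is a strictly convex analytic law such that $k_2>0$ and $\cK H=\cO(\delta^7)$.
\end{lem}

\subsection{Proof of Theorem~\ref{oneD}(1) when $g_1=0$}

\emph{The exceptional laws.} Let $g=g_\kappa^*$, and take $\epsilon=1$. Then $Q=1+\kappa X^2$, and \eqref{W} gives
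\[
W=\delta^2+(\kappa\delta^2-1)X^2+b\kappa X^4,\qquad q=\kappa\delta^2-1+2b\kappa X^2 .
\]
For $\nu>0$, the positive function $f=\nu+b\kappa X^2$ solves $\cL f+4\nu f'=0$. Hence $\mathcal I:=\frac12ff''-\frac14f'^2+(\nu-q)f^2$ is constant. Evaluating it where $X=0$ shows that $\mathcal I>0$. So $\sqrt f\exp(\pm i\sqrt{\mathcal I}\int\d\tau/f)$ is a basis of bounded solutions of Hill's equation. Consequently $\gamma_N=0$ for $N\ge3$, and $\Im\vartheta=0$ for $\lambda\in i\mathbb R$.

The function $|\Im\vartheta|$ is the logarithm of the spectral radius of the monodromy matrix, so it is subharmonic in $\lambda$. The standard bound on Hill's discriminant gives
\[
|\Im\vartheta|\le S_*|\Re\lambda|+C,\qquad S_*:=\int_0^S\sqrt{bg(n)}\,\d s<VS .
\]
By the Phragm\'en-Lindel\"of principle, $|\Im\vartheta|\le S_*\Re\lambda$ on the right half-plane. Then \eqref{crit} gives $\fs_1=0$.

\emph{The other laws.} Since $g_1=0$ and $k_2\ge0$, we may write $g=g_\kappa^*+c\,n^j+\cO(n^{j+1})$ with $\kappa=g_2/2\ge0$, $c\ne0$ and $j\ge3$. Compare the profiles of $g$ and $g_\kappa^*$. Their periods differ by $\cO(\delta^j)$. After scaling the periods to $2\pi$, the weights in \eqref{hill} differ by $c\,\delta^j\cos^js+\cO(\delta^{j+1})$. First-order perturbation theory gives, for $N\ge3$,
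\[
\gamma_N=-\frac{c\,\mu_N}\pi\,\delta^j\int_0^{2\pi}\cos^js\,\cos Ns\,\d s+\cO(\delta^{j+1}).
\]
Taking $N=j$ or $N=j-2$ produces a gap that is not flat, unless $j=2V\in\{3,4\}$.

In these two cases $G_j=c$. After scaling, \eqref{hill} reads $z_{ss}+(\mathcal E+\hat\mu\,g(n))z=0$, with $\mathcal E=(VS/2\pi)^2$ and $\hat\mu=(\nu-b)(S/2\pi)^2$. Regard $\hat\mu$ as a free small parameter. The even and odd eigenvalues $\mathcal E$ near $j^2/4$ have the form $j^2/4-\hat\mu\,l^{e,o}(\hat\mu,\delta)$, with $l^{e,o}$ smooth and equal to $1$ at $\delta=0$. The computation that led to \eqref{gap} gives
\[
l^e-l^o=2(\delta/2)^j\big(G_j+\cO(|\hat\mu|+\delta)\big).
\]
Solving for $\hat\mu$, we obtain $|\gamma_j|\asymp\delta^j|S-2\pi|$. It is thus enough to show that $S-2\pi$ is not flat.

The profile solves $n_{ss}+n=b(g-1)n$. If the first nonzero Taylor term of $g-1$ has even degree $i$, then $|S-2\pi|\asymp\delta^i$. This leaves only $\kappa=0$, $j=3$ and $b=\frac54$. There we may assume $T_4=T_5=T_6=0$, for otherwise we are done. This means
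\[
g_4=g_5=0,\qquad g_6=\big(\tfrac b5+\tfrac{\mu_6}9\big)g_3^2>0 .
\]
In the scaled variable, $n=\delta\cos s+bg_3\delta^4(\frac38-\frac16\cos2s-\frac1{120}\cos4s)+\cO(\delta^7)$. The solvability condition at order $\delta^7$ is
\[
1-(2\pi/S)^2=\big(\tfrac{63}{80}b^2g_3^2+\tfrac{35}{64}bg_6\big)\delta^6+\cO(\delta^7),
\]
and the coefficient is positive. This completes the proof.\qed

\appendix

\section{Proof of Lemma~\ref{l:pole}}\label{a:pole}

As $\zeta\to\infty$, \eqref{param} gives $K_m\sim V\zeta/b$, $\zeta_m\sim\zeta$ and $\bK_m\cdot\bK_{m'}\sim\zeta^2/b$. By induction, $r_m=\cO(\zeta^{2m+2})$ and $\chi_m=br_m/\zeta+\cO(\zeta^{2m})$ for $m\le2$. The terms $j=1$ dominate in \eqref{sources}, and
\[
R_m=\frac{2V^2+b+F_1}b\,\zeta^2r_{m-1}+\cO(\zeta^{2m+1}).
\]
Since $2V^2+b+F_1=2-bg_1$, we get $R_3=\frac{(2-bg_1)^3}{4b^4}\zeta^8+\cO(\zeta^7)$. This is the first claim.

Let $bg_1=2$. Then $\rho_2=\frac23$, $U_2=-\frac V3$ and $F_1=1-3V^2$. At $\zeta=i$ we have $A_1=0$ and $K=(1+2iV)/(2b)$, as well as
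\begin{gather*}
A_0=1-2K,\qquad A_2=1+2K\ne0,\qquad A_3=4+4K,\\
\bK_1\cdot\bK_m=(m-1)K,\qquad\bK_2\cdot\bK_3=3K+2 .
\end{gather*}
Hence $\bK_1\cdot\bj_1=K(VA_0-\zeta_0)=-2K^2(V+ib)$. By \eqref{rec}, $r_1$ is regular at $\zeta=i$, while $A_1\chi_1\to K^2(V+ib)\neq0$. By linearity,
\[
A_1R_3\to K^2(V+ib)\,R^*\qquad\text{as }\zeta\to i,
\]
where $R^*$ is the value of $R_3$ obtained at $\zeta=i$ from the data $r_0=\chi_0=r_1=0$, $\chi_1=1$. For these data,
\[
r_2=-\tfrac K2(VA_2+\zeta_2),\qquad\chi_2=(\zeta_2r_2-K)/A_2,
\]
and
\[
R^*=A_3\Big(V(K+1)\chi_2+(1-3V^2)r_2-\tfrac13VK\Big)+\zeta_3\Big((3K+2)\chi_2+V(K+2)r_2+\tfrac43K\Big).
\]

Put $u=iV$, so that $b=-(1+u^2)$, $\zeta_2=i(1-u)$ and $\zeta_3=i(1-2u)$. Then
\[
ir_2=-\frac{K(1-u+3u^2-2u^3)}{2b},\qquad\chi_2=-\frac{K(1+2u-2u^2+5u^3-2u^4)}{2u(u-2)},
\]
and
\begin{align*}
-iR^*={}&\frac{1-10u+25u^2-32u^3+32u^4-16u^5}{2b^2}\,\chi_2\\
&+\frac{4-5u+12u^2-16u^3+16u^4}{2b}\,ir_2-\frac{2K(2-3u-2u^3)}{3b}\\
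={}&-K\,\frac{3-16u+11u^2-16u^3-105u^4+190u^5-188u^6+40u^7}{12\,b^2\,u(u-2)} .
\end{align*}
The real part of the last numerator is $188V^6-105V^4-11V^2+3$, which is positive for $V>1$. So $R^*\ne0$.\qed

\section{Proof of Lemma~\ref{l:seven}}\label{a:seven}

Write $D:=\tilde q_0$ and $t:=\tilde q_1$. By \eqref{W}, $D=Q_2-\frac14$. Moreover $g_2=\epsilon^2(2+2Q_2)$. Together with $\sK_2[Q]=0$, this gives
\begin{equation}\label{link}
q_2=2b\big(D+\tfrac14\big)-q_1,\qquad k_2=\tfrac14b\,\epsilon^2\big(D+\tfrac54+\tfrac43b\big).
\end{equation}
For $j\ge3$ we have $H_j=\eta_j+\mu\tilde\eta_j$, where
\[
\eta_j:=q_j-q_1Q_j,\qquad\tilde\eta_j:=\tilde q_j-tQ_j .
\]
The bound $\cK H=\cO(\delta^{M+1})$ means that the coefficient of $\mu^i$ in $\sK_N[H]$ vanishes whenever $N+2i\le M$. We call this equation $(N,i)$, and we assume that it holds for $N+2i\le7$.

\emph{Step 1: the coefficients $q_j$.} Since $\cK Q=0$, equation $(N,0)$ is also $\sK_N[H+q_1Q]=0$ at $\mu=0$. For $N\ge3$ it reads
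\[
\frac{N(N^2-1)}{N+2}\,q_N=-q_1q_{N-1}+\sum_{i=3}^{N-1}\frac{(i-2)(N+i)}{N-i+2}\,q_iq_{N-i}.
\]
Set $\alpha:=1+\frac43b$, so that $q_1=\frac32\alpha$, and $Y:=-q_2/3$. We find
\begin{equation}\label{qj}
\frac{q_3}{q_1}=\frac{5Y}8,\qquad\frac{q_4}{q_1}=\frac{\alpha Y}8,\qquad
\frac{q_5}{q_1}=\frac{7Y(\alpha^2-4Y)}{128},\qquad\frac{q_6}{q_1}=\frac{\alpha Y(\alpha^2-5Y)}{32}.
\end{equation}

\emph{Step 2: we show that}
\begin{equation}\label{zero}
\eta_3=\eta_4=\eta_5=\eta_6=\tilde\eta_3=\tilde\eta_4=0 .
\end{equation}
Let $\lambda_N:=\frac N{N+2}(4V^2-N^2)$ and $D_*:=D+\frac54+\frac{20}9b$. Since $k_2\ge0$, \eqref{link} gives $D_*>0$. Equations $(3,0)$, $(4,0)$, $(5,0)$ and $(3,1)$ are
\begin{equation}\label{e1}
\begin{gathered}
\lambda_3\eta_3=0,\qquad\lambda_4\eta_4+\tfrac73q_1\eta_3=0,\qquad\lambda_5\eta_5+6q_1\eta_4+2q_2\eta_3=0,\\
\lambda_3\tilde\eta_3+12\eta_5+\big(3D+\tfrac34q_2\big)\eta_3=0 .
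\end{gathered}
\end{equation}
If $2V=3$, they give $\eta_4=2\eta_3$, $\eta_5=\frac7{40}(24+q_2)\eta_3$ and then $\frac{81}8D_*\eta_3=0$. So $\eta_3=0$ in all cases.

Equations $(6,0)$ and $(4,1)$ now read
\begin{equation}\label{e2}
\lambda_6\eta_6+11q_1\eta_5+5q_2\eta_4=0,\qquad
\lambda_4\tilde\eta_4+\tfrac73q_1\tilde\eta_3+8D\eta_4+20\eta_6=0 .
\end{equation}
If $2V=4$, we get $\eta_5=7\eta_4$, $\tilde\eta_3=-20\eta_4$, $\eta_6=(\frac{77}2+\frac13q_2)\eta_4$ and then $48D_*\eta_4=0$. So $\eta_4=0$ in all cases.

Equations $(7,0)$, $(5,1)$ and $(3,2)$ now read
\begin{equation}\label{e3}
\begin{gathered}
\lambda_7\eta_7+\tfrac{52}3q_1\eta_6+9q_2\eta_5=0,\qquad
\lambda_5\tilde\eta_5+6q_1\tilde\eta_4+2q_2\tilde\eta_3+15D\eta_5+30\eta_7=0,\\
12\tilde\eta_5+\big(3D+\tfrac34q_2\big)\tilde\eta_3=0 .
\end{gathered}
\end{equation}
We conclude case by case.
\begin{itemize}
\item If $2V\notin\{3,4,5,6\}$, then \eqref{zero} follows from \eqref{e1} and \eqref{e2}. These use only $N+2i\le6$.
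\item If $2V=3$, then $\eta_5=\eta_6=\eta_7=0$. The triple $(\tilde\eta_3,\tilde\eta_4,\tilde\eta_5)$ solves the same system as $(\eta_3,\eta_4,\eta_5)$, so it vanishes.
\item If $2V=4$, then $\eta_5=\eta_6=\eta_7=0$. Successively $\tilde\eta_3=0$, $\tilde\eta_5=0$ and $\tilde\eta_4=0$.
\item If $2V=5$, then $\eta_6=16\eta_5$, $\eta_7=\frac3{56}(3328+9q_2)\eta_5$, $\tilde\eta_3=-\frac54\eta_5$ and $\tilde\eta_4=-\frac{95}2\eta_5$. Equation $(5,1)$ becomes $\frac{1125}8D_*\eta_5=0$.
\item If $2V=6$, then $\eta_5=\tilde\eta_3=\tilde\eta_5=0$, $\eta_7=30\eta_6$ and $\tilde\eta_4=-\frac32\eta_6$. Equation $(5,1)$ becomes $\frac{1485}2\eta_6=0$.
\end{itemize}

\emph{Step 3: contradiction.} The coefficients of $\mu$ in $\sK_N[Q]=0$, for $N=1,\dots,4$, give $t=3Q_3-\frac32D$, $\tilde q_2=6Q_4-t$ and
\[
\tfrac65\tilde\eta_3=12Q_5-6Q_4+3DQ_3+t\big(1-\tfrac65Q_3\big),\qquad
\tfrac43\tilde\eta_4+\tilde\eta_3=20Q_6+8DQ_4+\tfrac43t(Q_3-Q_4).
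\]
When $\eta_3=\dots=\eta_6=0$, the numbers $Q_3,\dots,Q_6$ are the ratios in \eqref{qj}, and $D=\frac54Y-\frac23t$. The first identity of \eqref{link} and the last display become
\begin{align}
8t(\alpha-1)&=3\big((5\alpha+3)Y-3\alpha-1\big),\label{f1}\\
\tfrac65\tilde\eta_3&=t(1-2Y)-\tfrac3{32}Y(8\alpha-7\alpha^2+3Y),\label{f2}\\
\tfrac43\tilde\eta_4+\tilde\eta_3&=\tfrac5{24}Y\big(3\alpha^3-9\alpha Y-4t(\alpha-1)\big).\label{f3}
\end{align}
By \eqref{f1} and \eqref{f2}, the condition $\tilde\eta_3=0$ is equivalent to
\begin{equation}\label{quad}
(43\alpha+21)Y^2-(7\alpha^3-15\alpha^2+52\alpha+20)Y+4(3\alpha+1)=0 .
\end{equation}
In particular $Y\ne0$. Then \eqref{f1} and \eqref{f3} give $Y=(2\alpha^3+3\alpha+1)/(11\alpha+3)$. Inserting this in \eqref{quad} yields
\[
18\alpha^7+372\alpha^6-769\alpha^5+27\alpha^4+366\alpha^3+68\alpha^2-15\alpha-3=0 .
\]
With $\alpha=1+y$, the left-hand side equals
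\[
(8-10y-32y^2)^2+8y^2+214y^3+1368y^4+1841y^5+498y^6+18y^7 .
\]
This is positive because $y=\frac43b>0$. The first two claims of the lemma follow.

\emph{Step 4: the extremal law.} Take $V=2$, so that $b=3$ and $\alpha=5$. Equation \eqref{quad} becomes $59Y^2-195Y+16=0$. Let $Y$ be its root in $(0,1)$. Let $Q$ be the polynomial of degree six with $Q_0=Q_1=1$, $Q_2=\frac54-\frac Y2$, and $Q_3,\dots,Q_6$ given by the right-hand sides in \eqref{qj}. Define $g$ near $0$, and thus $P$ near $1$, by
\[
g=Q(X)^2,\qquad n=-\frac X{2\sqrt{Q(X)}} .
\]
This law is analytic, and $g_1=-4$, so $P''(1)=2P'(1)>0$. By \eqref{link}, $q_2=-3Y$ and $k_2>0$.

At $\mu=0$, the relations $\sK_N[Q]=0$ determine $q_3,\dots,q_6$ recursively. By Step~1 they are satisfied by $q_j=q_1Q_j$. Hence $\eta_3=\dots=\eta_6=0$, and $\tilde\eta_3=0$ by \eqref{quad}. Since $\lambda_4=0$, the equations \eqref{e1} and \eqref{e2} hold. That is, $\cK H=\cO(\delta^7)$.\qed

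\begin{thebibliography}{BCMV}

\bibitem[BCMV]{BCMV} M.~Berti, L.~Corsi, A.~Maspero and P.~Ventura. Infinitely many isolas of modulational instability for Stokes waves. arXiv:2405.05854.

\bibitem[JRSY]{JRSY} Z.~Jiao, L.~M. Rodrigues, C.~Sun and Z.~Yang. Small-amplitude finite-depth Stokes waves are transversally unstable. arXiv:2409.01663.

\bibitem[JMMP]{JMMP} C.~K. R.~T. Jones, R.~Marangell, P.~D. Miller and R.~G. Plaza. Spectral and modulational stability of periodic wavetrains for the nonlinear Klein-Gordon equation. \emph{J. Differential Equations} 257, 2014. arXiv:1312.1132.

\bibitem[K]{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem[L]{Lax} P.~D. Lax. Periodic solutions of the KdV equation. \emph{Comm. Pure Appl. Math.} 28, 1975.

\bibitem[LK]{LK} D.~M. Levy and J.~B. Keller. Instability intervals of Hill's equation. \emph{Comm. Pure Appl. Math.} 16, 1963.

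\bibitem[MW]{MW} W.~Magnus and S.~Winkler. \emph{Hill's Equation}. Interscience, 1966.

\bibitem[MM]{MM} R.~Marangell and P.~D. Miller. Dynamical Hamiltonian-Hopf instabilities of periodic traveling waves in Klein-Gordon equations. arXiv:1407.6652.

\bibitem[NRS]{NRS} P.~Noble, L.~M. Rodrigues and C.~Sun. Spectral instability of small-amplitude periodic waves of the electronic Euler-Poisson system. arXiv:2210.10118. Section numbers refer to this version.

\bibitem[N]{Novikov} S.~P. Novikov. The periodic problem for the Korteweg-de Vries equation. \emph{Funct. Anal. Appl.} 8, 1974.

\bibitem[P]{Pruss} J.~Pr\"uss. On the spectrum of $C_0$-semigroups. \emph{Trans. Amer. Math. Soc.} 284, 1984.

\bibitem[S]{Scott} A.~C. Scott. Waveform stability on a nonlinear Klein-Gordon equation. \emph{Proc. IEEE} 57, 1969.

\end{thebibliography}
\end{document}
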